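\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\FF{\mathbb F}
\def\epsilon{\varepsilon}
\def\phi{\varphi}

\begin{document}

\title{Signature Ranks of Circular Units and the Ordering of Conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dummit, Dummit and Kisilevsky that the
circular units of $\QQ(\zeta_m)^+$ have signature rank at least
$\log_2(m)-4\omega(m)+1$, and that this rank tends to infinity with $m$. The
proof treats all primes alike, computes no entry of the signature matrix, and
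improves $4\omega(m)$ to $2\omega(m)$. By a separate argument we also show that,
for any $\theta<1/2$, the rank exceeds $m^\theta$ once $m$ is large.
\end{abstract}

\subjclass[2020]{11R18 (primary), 11R27 (secondary)}

\maketitle

\section{Introduction}

Let $m$ be a positive integer not congruent to $2$ modulo $4$, let $\omega(m)$
be the number of primes dividing $m$, and put $\zeta_m=e^{2\pi i/m}$. The field
$\QQ(\zeta_m)^+=\QQ(\zeta_m+\zeta_m^{-1})$ is totally real, and the list of signs
that a unit takes in its real embeddings is the {\it signature} of the unit. The
signatures of the circular units form a vector space over $\FF_2$, whose dimension
we denote by $r(m)$. Any lower bound for $r(m)$ is also a lower bound for the
signature rank of the full unit group.

The main theorem of Dummit, Dummit and Kisilevsky (\cite[Theorem 1]{DDK}) states
that
\begin{equation} \label{eq:ddk}
r(m)\ge \log_2(m)-4\omega(m)+1,
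\qquad\text{and}\qquad r(m)\to\infty \ \text{ as } m\to\infty .
\end{equation}
Their proof, the only one we know of, has four steps. For odd prime powers,
estimates for integer parts locate a triangular submatrix in the matrix of signs.
For powers of $2$ they quote a theorem of Weber (\cite[p.~821]{We}). A proposition
on signatures in composite fields then combines the prime powers, and bounds for
the growth of $\omega(m)$ give the limit.

The aim of this paper is to replace these steps with one observation: when $q$ is
a prime power, the signs that an embedding gives to the circular units determine
how it orders the conjugates of $\zeta_q+\zeta_q^{-1}$, and so determine the
embedding (\S\ref{sec:primepower}). Counting embeddings then gives a stronger form
of \eqref{eq:ddk} (\S\ref{sec:general}). The one arithmetic input is the total
ramification of $p$ in $\QQ(\zeta_{p^n})$. Finally, in \S\ref{sec:sqrt}, which is
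not needed for the proof of \eqref{eq:ddk}, we show that $r(m)\ge m^{1/2-o(1)}$.
The results of \cite{DDK} on signature rank deficiencies are independent of
\eqref{eq:ddk} and are not considered here.

\section{Signatures and Real Embeddings} \label{sec:signatures}

Let $F$ be a totally real number field. The signature of $\alpha\in F^*$ is the
vector over $\FF_2$, indexed by the embeddings $v\colon F\hookrightarrow\RR$, with
entry $0$ where $v(\alpha)>0$ and entry $1$ where $v(\alpha)<0$. The signatures of
the elements of a subgroup $U$ of $F^*$ form a subspace, whose dimension is the
{\it signature rank} of $U$. Say that $U$ {\it separates} two embeddings $v$ and
$w$ if $v(\alpha)$ and $w(\alpha)$ have opposite signs for some $\alpha\in U$.

\begin{lemma}
Suppose $U$ contains $-1$ and has signature rank $r$. Then a set of real
embeddings, any two of which are separated by $U$, has at most $2^{r-1}$ elements.
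\end{lemma}

\begin{proof}
Choose $-1,\alpha_2,\dots,\alpha_r\in U$ whose signatures form a basis for the
signatures of $U$. Each element of $U$ is a totally positive element times a
product of some of these. Hence two embeddings separated by $U$ give different
lists of signs to $\alpha_2,\dots,\alpha_r$, and there are only $2^{r-1}$ such
lists.
\end{proof}

This way of bounding a rank from below was used by Ribet in \cite{R} for CM types;
see also Orr's account and generalization in \cite[\S 3]{O}.

\section{Circular Units in Cyclotomic Fields of Prime Power Conductor}
\label{sec:primepower}

Let $V_m$ be the multiplicative group generated by $\pm\zeta_m$ and the numbers
$1-\zeta_m^a$ with $0<a<m$. The group $C_m$ of {\it circular units} of
$\QQ(\zeta_m)^+$ consists of the units of that field which lie in $V_m$
(\cite[\S 8.1]{W}), and $r(m)$ is its signature rank. Note that
$C_q\subseteq C_m$ when $q$ divides $m$. For $b$ prime to $m$, write $\sigma_b$
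for the automorphism $\zeta_m\mapsto\zeta_m^b$ of $\QQ(\zeta_m)$ and for its
restrictions to subfields. The $\sigma_b$ give the real embeddings of
$\QQ(\zeta_m)^+$.

Now let $q>2$ be a power of a prime $p$, where $p=2$ is allowed, and write
$\zeta=\zeta_q$. Recall that $(1-\zeta)$ is a prime ideal of $\ZZ[\zeta]$ and that
$(p)=(1-\zeta)^{\phi(q)}$ (\cite[Chapters 1 and 2]{W}). Consequently
$\QQ(\zeta)^+$ has exactly one prime above $p$, and it is generated by the
relative norm
\begin{equation*}
\lambda=(1-\zeta)(1-\zeta^{-1})\in V_q .
\end{equation*}
Since $\sigma_b(\lambda)=\lvert 1-\zeta^b\rvert^2$, this generator is totally
positive.

\begin{proposition}
Suppose $q>2$ is a prime power and $b$ and $c$ are prime to $q$. Then $C_q$
separates $\sigma_b$ and $\sigma_c$ unless $b\equiv\pm c \pmod q$.
\end{proposition}

\begin{proof}
Let $X\subset\RR$ be the set of conjugates of $\zeta+\zeta^{-1}$. Two distinct
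elements $x=\zeta^j+\zeta^{-j}$ and $y=\zeta^k+\zeta^{-k}$ of $X$ satisfy
\begin{equation} \label{eq:difference}
x-y=\zeta^{-j}(1-\zeta^{j+k})(1-\zeta^{j-k}).
\end{equation}
So $x-y$ is a real element of $V_q$, and it divides $q^2$ because
$\prod_{a=1}^{q-1}(1-\zeta^a)=q$. It is therefore a power of $\lambda$ times a
unit $\epsilon$ of $\QQ(\zeta)^+$. This unit lies in $V_q$, hence in $C_q$, and it
has the same signature as $x-y$.

If $C_q$ does not separate $\sigma_b$ and $\sigma_c$, it follows that
\begin{equation*}
\sigma_b(x)>\sigma_b(y) \iff \sigma_c(x)>\sigma_c(y)
\qquad\text{for all } x,y\in X .
\end{equation*}
Then $\sigma_c\sigma_b^{-1}$ is an increasing permutation of the finite set $X$,
so it is the identity on $X$. Thus $\zeta^b+\zeta^{-b}=\zeta^c+\zeta^{-c}$, that
is, $b\equiv\pm c\pmod q$.
\end{proof}

\begin{remark}
For odd $q$ the statement of the proposition is equivalent to the known
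primitivity of the CM type $\{\sigma_a : 0<a<q/2,\ p\nmid a\}$, for which see
\cite[Lemma 3.2.1]{GGL}. Similar sign conditions occur in Gannon's proof of the
A-D-E classification of modular invariants (\cite[\S 3]{G}). He also rewrites a
product of sines as a difference of cosines, which is the identity
\eqref{eq:difference}, and then solves the resulting inequalities by choosing
particular residues. None of these results is used above.
\end{remark}

\section{The Signature Rank of the Circular Units for General $m$}
\label{sec:general}

The lemma applies directly to $\QQ(\zeta_m)^+$, so the prime powers dividing $m$
can be combined by the Chinese Remainder Theorem alone.

\begin{theorem} \label{thm:log}
Suppose $m\ge1$ and $m\not\equiv2\pmod 4$. Then
\begin{equation*}
r(m)\ \ge\ \log_2(\phi(m))-\omega(m)+1\ \ge\ \log_2(m)-2\omega(m)+1 ,
\end{equation*}
and $r(m)\to\infty$ as $m\to\infty$. In particular, \eqref{eq:ddk} holds.
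\end{theorem}

\begin{proof}
Write $m=q_1\cdots q_s$, where $s=\omega(m)$ and the $q_i>2$ are powers of
distinct primes. Choose one integer $b$ prime to $m$ above each element of
$\prod_i\big((\ZZ/q_i\ZZ)^*/\{\pm1\}\big)$. By the proposition, any two of the
resulting embeddings $\sigma_b$ are separated by some $C_{q_i}$, hence by $C_m$.
The lemma gives
\begin{equation} \label{eq:count}
2^{r(m)-1}\ \ge\ \prod_{i=1}^s\frac{\phi(q_i)}{2}\ =\ \frac{\phi(m)}{2^s}
\ \ge\ \frac{m}{4^s},
\end{equation}
where the last step uses $\phi(q_i)\ge q_i/2$. This proves the two inequalities.

Every factor $\phi(q_i)/2$ is at least $1$, so also $2^{r(m)-1}\ge Q/4$, where $Q$
is the largest of the $q_i$. Since $m\le Q!$, both $Q$ and $r(m)$ tend to infinity
with $m$.
\end{proof}

The corollary to Theorem 1 in \cite{DDK}, obtained there with the help of
computations in six small fields, can be read off from \eqref{eq:count}.

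\begin{corollary}
If $m\not\equiv2\pmod 4$ and $m$ does not divide $12$, then every system of
fundamental units of $\QQ(\zeta_m)^+$ contains a unit that is not totally
positive.
\end{corollary}

\begin{proof}
Some $q_i$ is neither $3$ nor $4$, so $\phi(q_i)/2\ge2$ and $r(m)\ge2$. A totally
positive fundamental system would give the full unit group signature rank $1$.
\end{proof}

\begin{remark}
Several definitions of circular units are in use when $m$ is not a prime power.
The proof of Theorem \ref{thm:log} applies unchanged to any group of units
containing $-1$ and $C_{q_1},\dots,C_{q_s}$, which are the units used in
\cite{DDK}.
\end{remark}

\section{A Lower Bound by a Power of the Conductor} \label{sec:sqrt}

For large $m$ the logarithmic bound is far from the truth. To see this we return
to the idea in \cite[\S 3]{DDK} of exhibiting a triangular matrix of signs, but
choose the rows $a$ and columns $b$ near the hyperbola $ab=m$.

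\begin{theorem} \label{thm:sqrt}
Suppose $m\ge3$ and $m\not\equiv2\pmod4$, and suppose that any $g$ consecutive
integers include one that is prime to $2m$. Then
\begin{equation*}
r(m)\ge\left\lfloor \frac{\sqrt m}{2g}\right\rfloor .
\end{equation*}
In particular, for each $\theta<1/2$ we have $r(m)>m^\theta$ for all sufficiently
large $m$.
\end{theorem}

\begin{proof}
For $a>0$ prime to $2m$ let
$\xi_a=\zeta_m^{(1-a)/2}(1-\zeta_m^a)/(1-\zeta_m)$. This element of $V_m$ is a
unit, since $1-\zeta_m^a$ and $1-\zeta_m$ divide each other. For $0<b<m$ prime to
$m$ we have
\begin{equation*}
\sigma_b(\xi_a)=\frac{\sin(\pi ab/m)}{\sin(\pi b/m)} .
\end{equation*}
So $\xi_a\in C_m$, and $\sigma_b(\xi_a)$ is positive if $ab<m$ and negative if
$m<ab<2m$.

Put $k=\lfloor\sqrt m/(2g)\rfloor$. For $1\le i\le k$ choose integers $b_i$, and
then $a_i$, prime to $2m$ with
\begin{equation*}
(2i-1)g<b_i\le 2ig \qquad\text{and}\qquad m/b_i<a_i\le m/b_i+g .
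\end{equation*}
Then $g<b_i\le\sqrt m<a_i$, so $m<a_ib_i\le m+gb_i<2m$. For $j<i$ we have
$b_j<b_i-g$, so
\begin{equation*}
a_ib_j<a_ib_i-ga_i\le m+g(b_i-a_i)<m .
\end{equation*}
Hence $\sigma_{b_j}(\xi_{a_i})$ is negative for $j=i$ and positive for $j<i$. The
signatures of $\xi_{a_1},\dots,\xi_{a_k}$ are therefore linearly independent, and
$r(m)\ge k$.

For the last statement let $t=\omega(2m)$. By inclusion and exclusion, the number
of integers prime to $2m$ among $g$ consecutive integers is greater than
$g\prod_{p\mid 2m}(1-1/p)-2^t\ge 2^{-t}g-2^t$, so we may take $g=4^t$. For each
$\eta>0$ we have $4^t=O(m^\eta)$, because $4\le p^\eta$ for all but finitely many
primes $p$. Taking $\eta<1/2-\theta$ completes the proof.
\end{proof}

\begin{remark}
When $m$ is a prime power one may take $g=4$, so
$r(m)\ge\lfloor\sqrt m/8\rfloor$. Much more is known along the powers of a fixed
prime: Weber's theorem gives $r(2^n)=2^{n-2}$ for $n\ge2$, and the full unit group
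of $\QQ(\zeta_{p^n})^+$ has signature rank $\phi(p^n)/2-O_p(1)$ by
\cite[\S 6]{DDK}. The interest of Theorem \ref{thm:sqrt} lies in its uniformity in
$m$. The exponent $1/2$ also appears in the work of Burungale and Sun (\cite{B-S})
on the related problem of counting Dirichlet $L$-values that are nonzero modulo an
odd prime.
\end{remark}

\end{document}
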